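# A short proof of the Wei–Yan theorem on prescribed scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Yan proved that $-\Delta u=K(|x|)u^{(N+2)/(N-2)}$ has infinitely many non-radial positive solutions if $N\ge5$ and $K$ has a local maximum of order $m\in[2,N-2)$ at some $r_0>0$. We give a short proof. We restrict the source to one wedge of angle $2\pi/k$, solve for a single bubble, and add its $k$ rotated copies. The only operator to be inverted is then $\Delta+N$ on the round sphere, which does not depend on $k$. One pointwise estimate and one application of Schauder's theorem complete the proof.

## 1. Introduction

Let $p=\frac{N+2}{N-2}$. In stereographic coordinates, the rotationally symmetric prescribed scalar curvature problem on $\mathbb S^N$ reads

$$
-\Delta u=K(|x|)\,u^p,\qquad u>0,\qquad u\in D^{1,2}(\mathbb R^N). \tag{1}
$$

Throughout, $K$ is bounded and continuous, as it is when it comes from the sphere. We assume that, for some $r_0,c_0,\theta>0$,

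$$
K(r)=1-c_0|r-r_0|^m+O(|r-r_0|^{m+\theta})\qquad\text{as } r\to r_0. \tag{K}
$$

Any positive value of $K(r_0)$ can be normalized to $1$ by multiplying $u$ by a constant. The standard bubble, which solves $-\Delta U=U^p$, is

$$
U=(N(N-2))^{\frac{N-2}4}\rho^{2-N},\qquad \rho(y)=(1+|y|^2)^{1/2}.
$$

### Previous results

Wei and Yan [10, Theorem 1.1] proved that (1) has infinitely many non-radial solutions if $K>0$ satisfies (K), $N\ge5$ and $2\le m<N-2$. Their solutions are close to sums of $k$ bubbles centred at the vertices of a regular $k$-gon [10, Theorem 1.5]. They invert the linearization at the $k$-bubble sum, uniformly in $k$, in weighted norms with $k$ centres. They then solve a projected problem, expand the reduced energy and one of its derivatives, and apply a min–max argument.

Peng, Wang and Wei [9] use local Pohozaev identities in the last stage. They allow saddle points and less symmetry, for $K$ of class $C^3$ with negative Laplacian at the critical point. In the radial case this corresponds to $m=2$. Guo, Musso, Peng and Yan [6] proved a non-degeneracy result for the Wei–Yan solutions. Duan, Musso and Wei [4] constructed solutions concentrating on two circles.

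Ji and Pu [8] showed that infinite multiplicity can fail at $m=N-2$, for $K$ not required to be radial. They also describe a theorem of Li, Wei and Yang that dispenses with symmetry, under additional hypotheses, for $\min\{2,\frac{N-2}2\}<m<N-2$.

To my knowledge, all existing proofs of the Wei–Yan theorem rest on a linear theory for the $k$-bubble sum that is uniform in $k$.

### What is new

The contribution of this paper is a proof that needs no such theory. It also uses no energy expansion, Pohozaev identity or min–max argument, and it treats all dimensions at once. Put

$$
\tau=1-\frac m{N-2}.
$$

We need only

$$
N\ge4,\qquad 0<m<N-2,\qquad p\tau<2. \tag{2}
$$

The last inequality is automatic for $N\ge6$. It means $m>\frac37$ for $N=5$, and $m>\frac23$ for $N=4$. Thus (2) contains the whole range of Wei and Yan.

**Theorem.** *Assume (K) and (2). There are constants $\Lambda_0,\sigma,C>0$ such that, for every sufficiently large integer $k$, problem (1) has a non-radial solution $u_k$ with the following properties. Put $\mu=k^{1/\tau}=k^{\frac{N-2}{N-2-m}}$. Then*

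$$
|u_k-W_k|\le\mu^{-\sigma}W_k\quad\text{and}\quad W_k\le C\mu^{\frac{N-2}2}\qquad\text{on }\mathbb R^N,
$$

*where*

$$
W_k(x)=\sum_{j=0}^{k-1}\lambda_k^{\frac{N-2}2}U\big(\lambda_k(x-x_j)\big),\qquad x_j=r_k\Big(\cos\tfrac{2\pi j}k,\sin\tfrac{2\pi j}k,0,\dots,0\Big),
$$

*with $\lambda_k/\mu\to\Lambda_0$ and $|r_k-r_0|\le C\mu^{-1-\sigma}$. The function $u_k$ is even in each of the last $N-1$ coordinates and invariant under rotation by $2\pi/k$ in the first two. Moreover $\|\nabla u_k\|_{L^2}\to\infty$, so (1) has infinitely many non-radial solutions.*

This contains Theorem 1.1 of [10]. After the rescaling $u\mapsto\mu^{-\frac{N-2}2}u(\cdot/\mu)$ it also gives Theorem 1.5 of [10]: the remainder is $O(\mu^{-\sigma})$ in $L^\infty$, and the polygon has radius $r_0\mu+O(\mu^{-\sigma})$. We do not need $K$ to be positive away from $r_0$. The solutions are continuous weak solutions, hence classical if $K$ is locally Hölder continuous.

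### Tools and credit

We use three textbook facts.

* The eigenspace of $-\Delta_{\mathbb S^N}$ for the eigenvalue $N$ is the span $E$ of the $N+1$ coordinate functions.
* For $1<q<\infty$, the operator $\Delta_{\mathbb S^N}+N$ is an isomorphism from $W^{2,q}\cap E^\perp$ onto $L^q\cap E^\perp$. For $q>N/2$, the embedding $W^{2,q}(\mathbb S^N)\subset C(\mathbb S^N)$ is compact.
* Schauder's theorem: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact [5, Corollary 11.2].

The polygon, the scale $\mu$, the wedges and the use of $k$ as the large parameter come from [10]. The exponent $\tau$ appears in the weighted norms of [4, 6]. Splitting the unknown into rotated copies of one function is in the spirit of the gluing scheme of del Pino, Musso, Pacard and Pistoia [3], but here there is no outer problem. Perturbation of a single bubble goes back to [1, 2]. The projection device in Section 5 is the standard one for variational inequalities [7].

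## 2. Reduction to one bubble

### The sphere

We identify $\mathbb R^N$, with the metric $g=4\rho^{-4}dy^2$, with the unit sphere minus a point. **Unless $dy$ is written, integrals and the norms $\|\cdot\|_q$ refer to the spherical measure $2^N\rho^{-2N}dy$.** Thus $\rho^a$ is integrable exactly when $a<N$. The coordinate functions are

$$
\xi_0=\frac{|y|^2-1}{\rho^2},\qquad \xi_i=\frac{2y_i}{\rho^2}\quad(1\le i\le N).
$$

A function is called *even* if it is even in each of $y_2,\dots,y_N$.

Since $\Delta_g\psi=\frac14\rho^4U^{-2}\operatorname{div}(U^2\nabla\psi)$ and $U^{p-1}=N(N-2)\rho^{-4}$, we have

$$
-\Delta\big(U(1+\psi)\big)=U^p\,(1+p\psi+\mathcal L\psi),\qquad \mathcal L=-\frac4{N(N-2)}(\Delta_g+N). \tag{3}
$$

Decreasing $\theta$ in (K), we may assume by (2) that

$$
\theta\le\min\{1,m\},\qquad \beta:=p\tau+\theta<2.
$$

Fix $q$ with $N/2<q<N/\beta$. Then

$$
\rho^\beta\in L^q,\qquad \rho^{N-2+\beta}\in L^1. \tag{4}
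$$

Let $\Pi$ be the orthogonal projection onto $E$. For $f\in L^q$, let $Tf\in W^{2,q}\cap E^\perp$ be the solution of $\mathcal L\,Tf=f-\Pi f$.

**Lemma 1.** *The operator $T:L^q\to C(\mathbb S^N)$ is compact, preserves evenness, and satisfies $\|Tf\|_1\le C\|f\|_1$.*

*Proof.* Compactness follows from the Sobolev embedding. By uniqueness, $T$ commutes with reflections. Since $\mathcal L$ is symmetric, so is $T$. Hence
$$\|Tf\|_1=\int f\;T(\operatorname{sgn}Tf)\le \|f\|_1\,\|T(\operatorname{sgn}Tf)\|_\infty\le C\|f\|_1.\qquad\square$$

### The polygon

For large $k$, put

$$
\mu=k^{1/\tau},\qquad d=\frac\mu k=\mu^{1-\tau},\qquad \delta=\mu^{-m}=d^{2-N},\qquad \varepsilon=d^{-\theta/2}.
$$

Then $d\to\infty$ and $\delta,\varepsilon\to0$ as $k\to\infty$.

There are two parameters, $t\in[-1,1]$ and $\Lambda\in I$. Here $I\subset(0,\infty)$ is a compact interval, independent of $k$, to be chosen in Section 4. The constants $c,C>0$, and those implied by $O(\cdot)$, are independent of $k,t,\Lambda,y$ and of the function $\psi$ below. Set

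$$
\lambda=\Lambda\mu,\qquad \ell=r_0\lambda+t,\qquad Q(y)=K\Big(\frac{|y+\ell e_1|}\lambda\Big).
$$

The substitution

$$
u(x)=\lambda^{\frac{N-2}2}w(\lambda x-\ell e_1) \tag{5}
$$

turns the equation in (1) into $-\Delta w=Qw^p$.

Let $R$ be the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane about the point $-\ell e_1$. It preserves $Q$. The points $z_j=R^j(0)$ satisfy

$$
|z_j|=2\ell\sin\frac{\pi j}k\ge c\,d\min\{j,k-j\},\qquad |z_1|\le|z_j|,\qquad |z_1|\le Cd \tag{6}
$$

for $1\le j\le k-1$. The wedge

$$
\Omega=\{y:\ |y|\le|y-z_j|\ \text{ for } 1\le j\le k-1\}
$$

and its images $R^j\Omega$ tile $\mathbb R^N$ up to a null set.

### The main observation

Suppose that $v>0$ solves, on all of $\mathbb R^N$,

$$
-\Delta v=\mathbf 1_\Omega\,Q\,w^p,\qquad\text{where}\quad w=\sum_{j=0}^{k-1}v\circ R^{-j}. \tag{7}
$$

Since $Q$ and $w$ are $R$-invariant, $-\Delta(v\circ R^{-j})=\mathbf 1_{R^j\Omega}\,Qw^p$. Summing over $j$ gives $-\Delta w=Qw^p$. So it suffices to solve (7). Its advantage is that the source vanishes near all the other centres $z_j$.

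We look for $v=U(1+\psi)$, with $\psi\in C(\mathbb S^N)$ even and $\|\psi\|_\infty\le\varepsilon$. Then $w=U(1+\psi+B)$, where

$$
B(y)=\sum_{j=1}^{k-1}\frac{U(y-z_j)}{U(y)}\big(1+\psi(R^{-j}y)\big)>0.
$$

By (3), equation (7) is equivalent to

$$
\mathcal L\psi=f,\qquad f:=\big[(1+\psi)^p-1-p\psi\big]+P, \tag{8}
$$

where

$$
P:=\mathbf 1_\Omega\,Q\,(1+\psi+B)^p-(1+\psi)^p.
$$

The bracket in (8) is $O(\psi^2)$. The function $f$ is even, because the reflections in $y_2,\dots,y_N$ preserve $\Omega$ and $Q$ and conjugate $R$ to $R^{\pm1}$.

## 3. The estimate

For $y\in\Omega$ we have $\rho(y-z_j)\ge\rho(y)$ and $\rho(y-z_j)\ge|z_j|/2$. Since $0<\tau<1$, it follows from (6) that

$$
\sum_{j=1}^{k-1}\frac{U(y-z_j)}{U(y)}\le\sum_{j=1}^{k-1}\Big(\frac{\rho(y)}{\rho(y-z_j)}\Big)^{\tau}\le C\rho^\tau d^{-\tau}k^{1-\tau}=C\rho^\tau\qquad\text{on }\Omega. \tag{9}
$$

The leading part of $P$ will be

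$$
P_0=p\gamma\,\rho^{N-2}-c_0\lambda^{-m}|y_1+t|^m,\qquad \gamma=\sum_{j=1}^{k-1}|z_j|^{2-N}.
$$

By (6) and $N\ge4$ we have $\gamma\le C\delta$. Since $m<N-2$, this gives $|P_0|\le C\delta\rho^{N-2}$.

**Lemma 2.** *If $k$ is large and $\|\psi\|_\infty\le\varepsilon$, then on $\mathbb R^N$*

$$
|P|\le C\varepsilon^2\rho^\beta,\qquad |P-P_0|\le C\varepsilon\delta\,\rho^{N-2+\beta}.
$$

*Proof.* Put $s=\rho/d$, so that

$$
s^\theta=\varepsilon^2\rho^\theta,\qquad s^{N-2}=\delta\rho^{N-2}.
$$

*Case 1: $|y|\ge|z_1|/2$.* Here $s\ge c$. By (9) and the boundedness of $K$, we have $|P|\le C\rho^{p\tau}$. Also $|P_0|\le Cs^{N-2}$. Hence

$$
|P|\le Cs^\theta\rho^{p\tau}=C\varepsilon^2\rho^\beta,\qquad |P|+|P_0|\le Cs^{N-2+\theta}\rho^{p\tau}=C\varepsilon^2\delta\rho^{N-2+\beta}.
$$

*Case 2: $|y|<|z_1|/2$.* Here $y\in\Omega$ and $s\le C$. We expand $B$ and $Q$.

We have $\rho(y-z_j)\ge|z_j|/2$, and $\big|\rho(y-z_j)-|z_j|\big|\le\rho(y)$ by the triangle inequality. Therefore $\rho(y-z_j)^{2-N}=|z_j|^{2-N}(1+O(s))$, uniformly in $j$. This gives

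$$
B=\gamma\rho^{N-2}+O\big(s^{N-2}(\varepsilon+s)\big). \tag{10}
$$

Next, $Q=K(r_0+h/\lambda)$ with $h=|y+\ell e_1|-\ell+t$. Both $|h|$ and $|y_1+t|$ are at most $2\rho$. Since $\rho/\mu\le C/k$ is small, we have $h=y_1+t+O(\rho^2/\mu)$, and (K) applies. The function $|\cdot|^m$ is $\theta$-Hölder on $[-2,2]$. Evaluating it at $h/\rho$ and $(y_1+t)/\rho$, we find

$$
|h|^m=|y_1+t|^m+O\big(\rho^m(\rho/\mu)^\theta\big).
$$

As $\delta\rho^m\le s^{N-2}$ and $\rho/\mu\le s$, hypothesis (K) yields

$$
Q-1=-c_0\lambda^{-m}|y_1+t|^m+O(s^{N-2+\theta}). \tag{11}
$$

In particular $B+|Q-1|\le Cs^{N-2}\le C$. Taylor's formula, (10) and (11) now give

$$
P=(Q-1)+pB+O\big((|Q-1|+B)(\varepsilon+B)\big)=P_0+O\big(s^{N-2}(\varepsilon+s^\theta)\big).
$$

Thus $|P|\le Cs^{N-2}\le Cs^\theta=C\varepsilon^2\rho^\theta$ and $|P-P_0|\le C\varepsilon\delta\rho^{N-2+\theta}$. $\square$

By (4), we conclude that

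$$
\|P\|_q\le C\varepsilon^2,\qquad \|P\|_1\le C\delta,\qquad \|P-P_0\|_1\le C\varepsilon\delta. \tag{12}
$$

## 4. Two integrals

**Lemma 3.** *(a) For $|t|\le1$ we have $t\int P_0\,\xi_1\le-c\,\delta t^2$.*

*(b) There are $A_1,A_2>0$, depending only on $N,m,r_0,c_0$, such that*

$$
\delta^{-1}\int P_0\,\xi_0\longrightarrow G(\Lambda):=A_1\Lambda^{2-N}-A_2\Lambda^{-m}
$$

*as $k\to\infty$ and $t\to0$, uniformly for $\Lambda\in I$.*

*Proof.* (a) Since $\xi_1$ is odd in $y_1$,

$$
t\int P_0\,\xi_1=-c_0\lambda^{-m}|t|\int_{\{y_1>0\}}\Big((y_1+|t|)^m-\big|y_1-|t|\big|^m\Big)\xi_1.
$$

The integrand is nonnegative. By the mean value theorem, it is at least $c|t|\xi_1$ where $2\le y_1\le3$.

(b) By (6) and dominated convergence,

$$
\frac\gamma\delta=\Big(\frac\ell\mu\Big)^{2-N}\sum_{j=1}^{k-1}\Big(2k\sin\frac{\pi j}k\Big)^{2-N}\longrightarrow \gamma_0\Lambda^{2-N},\qquad \gamma_0=2\sum_{j=1}^\infty(2\pi r_0j)^{2-N}.
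$$

Also $\int|y_1+t|^m\xi_0$ is continuous in $t$. So the limit holds with

$$
A_1=p\gamma_0\int\rho^{N-2}\xi_0,\qquad A_2=c_0\int|y_1|^m\xi_0.
$$

The function $\xi_0$ has mean zero and has the sign of $|y|-1$. Hence, if $F$ is strictly increasing and $F(|y|)$ is integrable,

$$
\int F(|y|)\,\xi_0=\int\big(F(|y|)-F(1)\big)\xi_0>0.
$$

This gives $A_1>0$. It also gives $A_2>0$, because the average of $|y_1|^m$ over $\{|y|=r\}$ is a positive multiple of $r^m$. $\square$

We now fix

$$
\Lambda_0=(A_1/A_2)^{1/(N-2-m)},\qquad I=[\Lambda_0/2,\,2\Lambda_0].
$$

Since $m<N-2$,

$$
(\Lambda-\Lambda_0)\,G(\Lambda)<0\qquad\text{for }\Lambda\ne\Lambda_0. \tag{13}
$$

## 5. Proof of the theorem

**Step 1: a fixed point.** Fix a large $k$, and let

$$
X=\{\psi\in C(\mathbb S^N):\ \psi\text{ even},\ \|\psi\|_\infty\le\varepsilon\}\times[-1,1]\times I.
$$

For $(\psi,t,\Lambda)\in X$, let $f$ be as in (8), and put $a_i=\int f\xi_i$ for $i=0,1$. Define

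$$
\Phi(\psi,t,\Lambda)=\Big(Tf,\ \operatorname{pr}_{[-1,1]}(t+a_1),\ \operatorname{pr}_I(\Lambda+a_0)\Big),
$$

where $\operatorname{pr}_J$ is the nearest-point projection of $\mathbb R$ onto the interval $J$.

By Lemma 1 and (12),

$$
\|Tf\|_\infty\le C\|f\|_q\le C\varepsilon^2\le\varepsilon.
$$

So $\Phi$ maps $X$ into itself, and its image is precompact because $T$ is compact.

The map $\Phi$ is also continuous. Indeed, along a convergent sequence in $X$, the functions $f$ converge pointwise off the boundary of the limiting wedge. By Lemma 2 they are dominated by $C\rho^\beta\in L^q$, so they converge in $L^q$.

Schauder's theorem gives a fixed point $(\psi,t,\Lambda)$, which depends on $k$.

**Step 2: the fixed point solves (8).** Since $\psi=Tf$, Lemma 1 and (12) give

$$
\|\psi\|_1\le C\|f\|_1\le C\varepsilon\|\psi\|_1+C\delta.
$$

For large $k$ it follows that $\|\psi\|_1\le C\delta$, and therefore

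$$
\|f-P_0\|_1\le C\varepsilon\|\psi\|_1+\|P-P_0\|_1\le C\varepsilon\delta. \tag{14}
$$

If $b=\operatorname{pr}_J(b+a)$, then $(b-b')a\ge0$ for all $b'\in J$. In particular $a=0$ if $b$ is an interior point of $J$. At our fixed point we thus have

$$
t\,a_1\ge0,\qquad(\Lambda-\Lambda_0)\,a_0\ge0.
$$

The first inequality, with (14) and Lemma 3(a), gives $0\le-c\delta t^2+C\varepsilon\delta|t|$. Hence

$$
|t|\le C\varepsilon.
$$

The second, with (14) and Lemma 3(b), now gives $(\Lambda-\Lambda_0)G(\Lambda)\ge-o(1)$. By (13), $\Lambda\to\Lambda_0$ as $k\to\infty$.

So for large $k$ both $t$ and $\Lambda$ are interior points, and $a_0=a_1=0$. Since $f$ is even, it is also orthogonal to $\xi_2,\dots,\xi_N$. Thus $\Pi f=0$, and $\psi=Tf$ solves (8).

**Step 3: properties of the solution.** The function $v=U(1+\psi)$ is positive, lies in $W^{2,q}_{\rm loc}(\mathbb R^N)$, and solves (7). It belongs to $D^{1,2}(\mathbb R^N)$, because $\psi$ is bounded and, as $q>2$,

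$$
\int U^2|\nabla\psi|^2\,dy=C\int|\nabla_g\psi|_g^2<\infty.
$$

By the main observation, (5) defines a solution $u_k$ of (1). It has the stated symmetries by construction.

Put $\lambda_k=\lambda$, $r_k=\ell/\lambda=r_0+t/\lambda$ and $\sigma=(1-\tau)\theta/2$, so that $\varepsilon=\mu^{-\sigma}$. Step 2 gives $\lambda_k/\mu\to\Lambda_0$ and $|r_k-r_0|\le C\mu^{-1-\sigma}$. Summing the rotated copies of $|v-U|\le\varepsilon U$ gives $|u_k-W_k|\le\mu^{-\sigma}W_k$.

By (9),

$$
\sum_{j=0}^{k-1}U(y-z_j)\le C\rho(y)^{\tau+2-N}\le C\qquad\text{on }\Omega. \tag{15}
$$

By rotation invariance, $W_k\le C\mu^{(N-2)/2}$ everywhere.

Let $y_*$ be the image of $0$ under the rotation by $\pi/k$ about $-\ell e_1$. Then $y_*\in\Omega$ and $|y_*|\ge cd$, so $w(y_*)\to0$ by (15). On the other hand, $w(0)\ge U(0)/2$. Under (5), the points $0$ and $y_*$ correspond to two points of the sphere $|x|=r_k$. Hence $u_k$ is not radial for large $k$.

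Finally,

$$
\int_{\mathbb R^N}u_k^{p+1}\,dy=\int_{\mathbb R^N}w^{p+1}\,dy\ge k\int_{\mathbb R^N}v^{p+1}\,dy\ge ck.
$$

Sobolev's inequality gives $\|\nabla u_k\|_{L^2(\mathbb R^N)}\to\infty$. $\blacksquare$
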